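\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fam}{\mathcal{S}}
\newcommand{\acc}{\mathit{access}}
\newcommand{\rank}{\mathit{rank}}
\newcommand{\sel}{\mathit{select}}

\title{Tight Bounds for Representing Sequences\\ in High-Order Entropy Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known representations that support $\rank$ and $\sel$ within the high-order
entropy of a sequence are slower than those that reach only its zeroth-order
entropy. We prove that this is unavoidable. Let $S$ have length $n$ and alphabet
size $\sigma\ge w^{1+\Omega(1)}$, where $w$ is the word size. For every $k\ge1$,
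any representation of $nH_k(S)+\rho n$ bits needs $\Omega(\lg\sigma/(\rho+1))$
cell probes for $\sel$, and also for $\rank$, even if it supports no other query.
For $k\ge2$ the bound is $\Omega(\lg\sigma/\rho)$, up to nearly $\sigma/w$ probes.
Upper bounds match over a wide range of $\rho$. In particular, for
$w=\Theta(\lg n)$ and $1\le k=o(\lg_\sigma n)$, constant time within
$nH_k(S)+o(n\lg\sigma)$ bits is possible exactly when
$\sigma\le\lg^{1+o(1)}n$. This answers two questions of Belazzougui and Navarro.
\end{abstract}

\section{Introduction}

Compressed text indexes, labeled trees and graphs are commonly built on a sequence
$S[1,n]$ over $[1,\sigma]$, stored so as to answer some of these queries:
\begin{itemize}
\item $\acc(i)$ returns the symbol $S[i]$;
\item $\rank_a(i)$ counts the occurrences of $a$ in $S[1,i]$; and
\item $\sel_a(j)$ locates the $j$th occurrence of $a$, and returns $n+1$ if there
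is none.
\end{itemize}

The space is measured against the empirical entropy. If $a$ occurs $n_a$ times,
then $nH_0(S)=\sum_a n_a\lg(n/n_a)$. For $k\ge1$,
$nH_k(S)=\sum_A|S_A|H_0(S_A)$, where $A$ ranges over the strings of length $k$ and
$S_A$ collects the symbols that follow $A$ in $S$. Equivalently, $nH_k(S)$ is the
minimum of $\sum_{i>k}\lg(1/p(S[i]\mid S[i-k,i-1]))$ over all conditional
distributions $p$. It does not increase with $k$. A representation that stores
every $S$ in at most $nH_k(S)+\rho n$ bits has \emph{redundancy $\rho$ at order $k$}.

Compression of order zero costs little time. Improving on wavelet trees
\cite{GGV03,FMMN07}, Belazzougui and Navarro \cite{BN15} support the three queries
in time $O(1+\frac{\lg\sigma}{\lg w})$ with $\rho=o(1)$, on $w$-bit words. This is
constant for $\sigma=w^{O(1)}$. If $\acc$ is not needed, $\rho=O(1)$ suffices on
any alphabet for constant-time $\sel$ and $O(\lg\lg\sigma)$-time $\rank$
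\cite{GMR06}. On bitmaps, the redundancy even decreases exponentially with the
query time \cite{Pat08}.

For $k\ge1$ the solutions are weaker, and they share one design
\cite{BHMR11,GOR10,BN15}. The sequence is kept in a compressed store with
constant-time $\acc$ \cite{FV07}, and a separate index adds the other queries. On
large alphabets, an index with query time $t$ takes about $(\lg\sigma)/t$ bits per
symbol. Grossi, Orlandi and Raman \cite{GOR10} proved this optimal when $S$ can be
reached only through $\acc$. Such bounds need not hold for representations that
encode $S$ and the index together. The zeroth-order structures above do so, and
they surpass the bounds for indexes.

The lower bounds for arbitrary encodings do not explain the difference. Operation
$\rank$ needs time $\Omega(\lg\frac{\lg\sigma}{\lg w})$ within $n\cdot w^{O(1)}$
bits \cite{BN15}. Golynski \cite{Gol09} showed that, for a range of parameters,
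the times $t$ and $t'$ of $\acc$ and $\sel$ satisfy
$\rho\,t\,t'=\Omega((\lg\sigma)^2/w)$. The bound of P\u{a}tra\c{s}cu and Viola
\cite{PV10} on bitmaps is $\rho\ge w^{-O(t)}$. All of these hold already at order
zero, and none excludes constant time with $\rho=o(1)$ on polylogarithmic
alphabets. Work on sequences with context has addressed other queries: Viola,
Weinstein and Yu \cite{VWY20} support $\acc$ on walks in a fixed graph with very
little redundancy, and Sinha and Weinstein \cite{SW19} bound the redundancy of
evaluating the Burrows--Wheeler permutation in both directions.

Two of the three questions left open by Belazzougui and Navarro \cite{BN15}
concern this difference. The first is whether another design can give
constant-time $\sel$ within $nH_k(S)+o(n\lg\sigma)$ bits. The second concerns
alphabets of size $w^{O(1)}$, where constant time for all the queries appeared
feasible but was obtained only for $\sigma\le\lg^{1+o(1)}n$; they also asked about
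$o(n)$ redundant bits in that case. Our contributions are as follows.

\begin{enumerate}
\item For $k\ge2$, any representation answering $\rank$, or $\sel$, with $t$ probes
has $\rho=\Omega((\lg\sigma)/t)$, provided $wt\le\sigma^{1-\delta}$ for a constant
$\delta>0$. Thus the bound for indexes holds for every encoding, and it extends to
polynomial query times.
\item For $k=1$ the same holds up to an additive constant in $\rho$. Hence, for
$\sigma\ge w^{1+\Omega(1)}$, each query needs time $\Omega(\lg\sigma)$ within
$nH_1(S)+O(n)$ bits. Within $nH_0(S)+O(n)$ bits, $\sel$ takes constant time and
$\rank$ is exponentially faster than this bound.
\item Combined with known indexing techniques, these bounds determine the time of
both queries over a wide range of $\rho$. It is $\Theta(\frac{\lg\sigma}{\rho})$
for $\sel$ and $\Theta(\frac{\lg\sigma}{\rho}+\lg\frac{\lg\sigma}{\lg w})$ for
$\rank$.
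\item Both questions have a negative answer. For $w=\Theta(\lg n)$, the limit
$\sigma\le\lg^{1+o(1)}n$ is the exact threshold for constant time in high-order
compressed space.
\end{enumerate}

Table~\ref{tab} summarizes the bounds. Our hard sequences come from one fixed
source, which the query algorithm may know. The lower bounds are therefore not due
to the cost of storing a statistical model.

\begin{table}[t]
\caption{Previous and new bounds on the query time. The new ones are stated for
$\sigma\ge w^{1+\Omega(1)}$. Theorem~\ref{thm:tight} gives the range of $\rho$ for
the last two rows.}
\label{tab}
\medskip
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|lll}
source & space (bits) & queries & time\\ \hline
\cite{BN15} & $nH_0(S)+o(n)$ & all three & $O(1+\lg\sigma/\lg w)$\\
\cite{GMR06} & $nH_0(S)+O(n)$ & $\sel$; $\rank$ & $O(1)$; $O(\lg\lg\sigma)$\\
\cite{BN15} & $nH_k(S)+o(n\lg\sigma)$ & $\sel$ & any $\omega(1)$\\
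\cite{BN15} & $n\cdot w^{O(1)}$ & $\rank$ & $\Omega(\lg(\lg\sigma/\lg w))$\\ \hline
Theorem~\ref{thm:two} & $nH_k(S)+\rho n$, $k\ge2$ & $\rank$ or $\sel$ &
 $\Omega(\min(\lg\sigma/\rho,\ \sigma^{1-\delta}/w))$\\
Theorem~\ref{thm:one} & $nH_k(S)+\rho n$, $k\ge1$ & $\rank$ or $\sel$ &
 $\Omega(\lg\sigma/(\rho+1))$\\
Theorem~\ref{thm:tight} & $nH_k(S)+\rho n$, $k\ge1$ & $\sel$ & $\Theta(\lg\sigma/\rho)$\\
Theorem~\ref{thm:tight} & $nH_k(S)+\rho n$, $k\ge1$ & $\rank$ &
 $\Theta(\lg\sigma/\rho+\lg(\lg\sigma/\lg w))$
\end{tabular}
\end{table}

We work in the cell-probe model with $w\ge\lg n$. A representation occupies a
prefix of the memory, and the other cells are zero. Queries are deterministic, and
their time $t\ge1$ is the worst-case number of cells read. We assume $\rho\ge0$ and
$n\ge\sigma^2$; for smaller $n$, even a table of first-order statistics is longer
than the sequence. In the lower bounds, $0<\delta<1$ is a constant, $\sigma$ is
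large enough in terms of $\delta$, and hidden constants may depend on $\delta$.

Section~\ref{sec:tech} develops the technique. Sections~\ref{sec:two}
and~\ref{sec:one} apply it to orders two and one. Section~\ref{sec:upper} gives the
matching upper bounds, and Section~\ref{sec:concl} lists what remains open. The
appendix contains two probabilistic constructions.

\section{Erasing Memory Cells}\label{sec:tech}

We erase a random fraction $\varepsilon=\Theta(1/t)$ of the memory. If there is
little redundancy, about that fraction of the information on $S$ is lost. For our
hard sequences, we will charge the loss to places where a few related queries meet
\emph{two} erased cells. We then show that such places account for only half of
the erased bits.

Deleting cells and repairing the input from the surviving queries is the idea of
Golynski \cite{Gol09}, and random deletion is the basis of cell sampling
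\cite{PTW10,Lar12}. G\'al and Miltersen \cite{GM07} obtained redundancy bounds by
viewing the query answers as an error-correcting code. Our dependence on $t$ comes
from comparing two erasure rates, in Lemma~\ref{lem:two}.

Fix a representation with redundancy $\rho$ at order $k$ that answers $\rank$, or
$\sel$, with $t$ probes, where $wt\le\sigma^{1-\delta}$. Note that
$\sigma w\le n/t$. Let $S$ be uniform in a family $\Fam$ of sequences, and let $m$
be the largest number of cells used by a member of $\Fam$. The memory determines
$S$, so $r=mw-\lg|\Fam|\ge0$.

We write $\Ent$ for Shannon entropy. We write $\Ent(Y\,\|\,V)$ for the random
variable that equals $\Ent(Y\mid V=v)$ when $V=v$; its expectation is
$\Ent(Y\mid V)$.

Let the \emph{erased set} $E\subseteq[1,m]$ contain each cell with probability
$\varepsilon$, independently of the other cells and of $S$. The \emph{view}
$X_\varepsilon$ consists of $E$ and the contents of the cells outside $E$. Those
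contents give at most $(1-\varepsilon)mw$ bits of information on $S$, and the
erased contents complete the description of $S$. Hence, for every $\varepsilon$,
\begin{equation}\label{eq:loss}
\varepsilon mw-r\ \le\ \Ent(S\mid X_\varepsilon)\ \le\ \varepsilon mw .
\end{equation}

\subsection{The Cost of Two Erasures}

A \emph{test of size $T$} assigns to each $S\in\Fam$ a set $A$ of cells and, for
each $c\in A$, a set $A_c\supseteq A$ of at most $T$ cells. These sets do not depend
on $E$. The test \emph{fires} if $|A_c\cap E|\ge2$ for some $c\in A\cap E$. If it
does not fire, then either $A\cap E=\emptyset$, or $A\cap E=A_c\cap E=\{c\}$ for
some $c$.

\begin{lemma}\label{lem:two}
Let $\lambda=1/(4T)$ and $\varepsilon=\theta\lambda$, with $0<\theta<1$. Let $Y$
and $W$ be functions of $S$, and let $V$ be a function of $(S,E)$ that determines
$X_\varepsilon$. Let $\mathcal B$ be an event determined by $V$, such that a given
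test of size $T$ fires whenever $\mathcal B$ occurs. Then
\[
\Ex\bigl[\one_{\mathcal B}\cdot\Ent(Y\,\|\,V,W)\bigr]\ \le\
4\theta^2\,\Ent(Y\mid X_\lambda,W).
\]
\end{lemma}

\begin{proof}
We may assume that $Y$ is a bit. Otherwise we apply the chain rule to the bits of
$Y$ on both sides, adding the preceding bits to $W$.

Let $F$ be an independent random set containing each cell with probability
$(\lambda-\varepsilon)/(1-\varepsilon)\le\lambda$. Then $E'=E\cup F$ is an erased
set of rate $\lambda$, and its view $X_\lambda$ is a function of
$(X_\varepsilon,F)$. Let $p=\Pr[Y=1\mid X_\lambda,W]$. For each value of
$(X_\varepsilon,W)$, let $p^*$ be a median of $p$ over the choice of $F$. Let
$L=\lg(1/p)$ if $Y=1$ and $L=\lg(1/(1-p))$ if $Y=0$, and define $L^*$ in the same
way from $p^*$. Then $\Ex[L]=\Ent(Y\mid X_\lambda,W)$. Since $p^*$ and $\mathcal B$
are determined by $(V,W)$, and entropy is at most cross-entropy,
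\[
\Ex[\one_{\mathcal B}\cdot\Ent(Y\,\|\,V,W)]\ \le\ \Ex[\one_{\mathcal B}\,L^*]
\ \le\ \Ex[\one_{\rm fires}\,L^*].
\]

Fix $(S,E)$ for which the test fires, and let $c$ be the smallest cell of $A\cap E$.
Then $|A_c\cap E|\ge2$, because $A_c\supseteq A$. Call $F$ \emph{clean} if it avoids
$A_c$, which has probability at least $1-T\lambda=3/4$. As $p^*$ is a median,
$L\ge L^*$ has probability at least $1/2$. Both events occur together with
probability at least $1/4$, so
\[
\Ex[\one_{\rm fires}\,L^*]\ \le\ 4\,\Ex[\one_{\rm fires,\ clean}\,L].
\]

Now condition on $(S,E')$ instead, which fixes $L$. If the test fires and $F$ is
clean, then $c$ is also the smallest cell of $A\cap E'$, and
$A_c\cap E'=A_c\cap E$. Thus a set of at least two cells, determined by $(S,E')$,
must lie entirely in $E$. Given $(S,E')$, each cell of $E'$ belongs to $E$
independently with probability $\theta$. Therefore
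$\Ex[\one_{\rm fires,\ clean}\,L]\le\theta^2\,\Ex[L]$.
\end{proof}

\subsection{What the Surviving Queries Reveal}

We now give a description that covers both operations. For each symbol $a$ we
arrange its queries on a line: $\rank_a(0),\ldots,\rank_a(n)$, or
$\sel_a(0),\ldots,\sel_a(n_a+1)$ with $\sel_a(0)=0$. The counts $n_a$ will be known,
so we regard the first and last queries of each line as probing no cells.

Suppose that a set $E^*\subseteq E$ of cells is \emph{hidden} and the rest of the
memory is known. A query is \emph{blocked} if it probes a hidden cell. By simulating
a query we learn either its answer or the first hidden cell it probes. Each maximal
run $j,\ldots,j'$ of blocked queries of $a$ defines an interval of positions, called
a \emph{gap} of $a$:
\[
[\,j,\ j'+1\,]\ \text{ for }\rank,\qquad
[\,\sel_a(j-1)+1,\ \sel_a(j'+1)-1\,]\ \text{ for }\sel .
\]
The \emph{label} of the gap is the first hidden cell probed by query $j$. The gaps
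of one symbol are disjoint. Gaps of different symbols are always regarded as
different objects. A pair $(a,i)$ \emph{lies in} a gap if this is a gap of $a$
containing $i$. The pair is an \emph{occurrence} if $S[i]=a$.

The answers to queries $j-1$ and $j'+1$ give the ranks of the occurrences lying in
the gap, and in particular their number. If $(a,i)$ lies in no gap, the unblocked
queries tell whether $S[i]=a$.

\paragraph*{Example}
Let $a$ occur at positions $3,8,14,21,30$, and suppose that only $\sel_a(2)$ and
$\sel_a(3)$ are blocked. Then $[4,20]$ is a gap of $a$. We know that it holds the
second and third occurrences, and we know all the occurrences outside it. Its label
is the cell at which the simulation of $\sel_a(2)$ stops. \hfill$\Box$

\medskip
Each pair $(a,i)$ has one or two adjacent queries as its \emph{anchors}. For
$\rank$ they are $\rank_a(i-1)$ and $\rank_a(i)$. For $\sel$, with $j=\rank_a(i)$,
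they are $\sel_a(j)$ and, if $S[i]\ne a$, also $\sel_a(j+1)$. In both cases $(a,i)$
lies in a gap if and only if one of its anchors belongs to the run of that gap.

Let $C$ be a set of cells, one of which is probed by an anchor of $(a,i)$. Consider
the maximal run of queries of $a$ that contains an anchor and in which every query
probes a cell of $C$. Let $\partial_{a,i}(C)$ be the set of cells probed by the first
query of this run or by the query preceding it. This set depends on $S$ but not on
$E$, and it has at most $2t$ cells. From now on, let
\[
s=4wt\le4\sigma^{1-\delta}.
\]

\begin{lemma}\label{lem:view}
Let $\varepsilon\le1/(4t)$. There are a hidden set $E^*\subseteq E$ and a variable
$V$, both functions of $(S,E)$, such that:
\begin{enumerate}
\item[(i)] $V$ determines $X_\varepsilon$, the counts $n_a$, the set $E^*$, and the
contents of the cells outside $E^*$;
\item[(ii)] for each cell $c$, at most $s$ occurrences lie in gaps labeled $c$;
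\item[(iii)] if $(a,i)$ lies in a gap, $c$ is the only erased cell probed by its
anchors, and $\partial_{a,i}(\{c\})\cap E=\{c\}$, then the label of that gap is $c$;
\item[(iv)] $\Ent(V\mid X_\varepsilon)\le\varepsilon mw/4+3n/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{chain} for $(a,i)$ is a sequence of distinct cells $c_1,\ldots,c_x$ such that
an anchor probes $c_1$ and $c_{y+1}\in\partial_{a,i}(\{c_1,\ldots,c_y\})$ for
$1\le y<x$. Let $K(a,i)$ be the set of last cells of the chains contained in $E$. For
fixed $S$ there are at most $(2t)^x$ chains of length $x$, so
\[
\Ex|K(a,i)|\ \le\ \sum_{x\ge1}(2t\varepsilon)^x\ \le\ 4t\varepsilon .
\]

We claim that, for any $E^*\subseteq E$, if $(a,i)$ lies in a gap then its label is
in $K(a,i)$. Start a chain with a hidden cell probed by an anchor, and let $C$ denote
the set of cells of the chain. While the query preceding the run of $C$ is blocked,
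append a hidden cell that it probes. This cell is not in $C$, as the run is maximal.
When we stop, the run of $C$ starts at the same query as the run of the gap. Hence the
label is in $\partial_{a,i}(C)$, and it is either in the chain already or can be
appended. This proves the claim. It also proves (iii), where $K(a,i)=\{c\}$.

Call a cell \emph{crowded} if it belongs to $K(S[i],i)$ for more than $s$ positions
$i$, and let $E^*$ consist of the erased cells that are not crowded. The claim gives
(ii). Let $V$ consist of the data listed in (i). The expected number of crowded cells
is at most $4t\varepsilon n/s=\varepsilon n/w$. Given $X_\varepsilon$, we describe $V$
with one bit per erased cell, the contents of the crowded cells, and the counts. So
$\Ent(V\mid X_\varepsilon)\le\varepsilon m+\varepsilon n+\sigma\lg(n+1)$. This implies
(iv), because $w\ge4$ and $\sigma\lg(n+1)\le2\sigma w\le2n/t$.
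\end{proof}

In the rest of the article, $V$ is this variable, and gaps and labels refer to this
$E^*$. They are determined by $V$. The next lemma states what we need from a hard
family.

\begin{lemma}\label{lem:goal}
Suppose that $nH_k(S)\le\lg|\Fam|+\Delta$ for all $S\in\Fam$, and that
$\Ent(S\mid V)\le\varepsilon mw/2+\Delta$ for some $\varepsilon\le1/(4t)$. Then
$\rho n\ge(\varepsilon/4)\lg|\Fam|-2\Delta-4n/t$.
\end{lemma}

\begin{proof}
By (\ref{eq:loss}) and Lemma~\ref{lem:view}(iv),
\[
\varepsilon mw-r\ \le\ \Ent(V\mid X_\varepsilon)+\Ent(S\mid V)\ \le\
\tfrac34\varepsilon mw+\Delta+3n/t .
\]
Now use $mw\ge\lg|\Fam|$ and $r\le\rho n+\Delta+w\le\rho n+\Delta+n/t$.
\end{proof}

\section{Lower Bound for Second-Order Compression}\label{sec:two}

A gap fixes how many times a symbol occurs in an interval, so the remaining
uncertainty is about rearrangements. We build the sequence from words that have few
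symbols in common, so that the symbols of a few words cannot be rearranged into other
words.

\subsection{The Hard Sequences}

Let
\[
g=20(s+1),\qquad q=\sigma-g,\qquad N=gq,\qquad
d=\lfloor\sigma^{\delta/4}\rfloor,\qquad \ell=\lceil60/\delta\rceil .
\]
We split the alphabet into $g$ \emph{markers} and $q$ \emph{letters}, both numbered
from zero. An integer $b\ge0$ has the \emph{counter} $b\bmod N$. We write the counter
with the marker $u_b$ of number $\lfloor(b\bmod N)/q\rfloor$ and the letter $v_b$ of
number $b\bmod q$. The following lemma is proved in Appendix~\ref{app:words}.

\begin{lemma}\label{lem:words}
There are $Nd$ words of $\ell$ letters, $d$ for each counter, such that:
\begin{enumerate}
\item[(i)] no word repeats a letter;
\item[(ii)] if each word $x$ of each counter $b$ is written as $v_b\,x\,v_b$, the
resulting $(\ell+1)Nd$ ordered pairs of adjacent letters are all distinct;
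\item[(iii)] any $j\le s+1$ of the words contain at least $0.9\,\ell j$ distinct
letters.
\end{enumerate}
\end{lemma}

A sequence of $\Fam$ consists of $B=\lfloor n/(\ell+3)\rfloor$ blocks. Block $b$, for
$0\le b<B$, is $u_b\,v_b\,Z_b\,v_b$, where $Z_b$ is any of the $d$ words of the
counter of $b$. The remaining positions hold a prefix of a fixed block of the same
form with index $B$. Thus $\lg|\Fam|=B\lg d$.

A context $u_bv_b$ identifies the counter, so it has at most $d$ possible successors.
A context of two letters identifies a word and a place in it, by (ii), and so
determines its successor. A context $v_bu_{b+1}$ is followed by the next letter in
cyclic order. Therefore
\begin{equation}\label{eq:h2}
nH_2(S)\ \le\ \lg|\Fam|+\lg d\qquad\text{for all }S\in\Fam .
\end{equation}

\subsection{Charging the Uncertainty to Two Erasures}

A \emph{candidate} is a choice $e=(b,x)$ of a block $b<B$ and a word $x$ of its
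counter. Let $Y_e$ be the bit telling whether $Z_b=x$. The candidate has $\ell$ pairs
$(a,i)$, one for each letter $a$ of $x$ and the position $i$ it would occupy. It
\emph{touches} the gaps in which these pairs lie. It is \emph{mixed} if it touches two
gaps with different labels. This event is determined by $V$.

The next lemma is an entropy version of the unique-neighbor argument for expander
codes \cite{SS96}.

\begin{lemma}\label{lem:mixed}
Let $W$ be a function of $S$, and let $h_e=\Ent(Y_e\,\|\,V,W)$. For every value of
$(V,W)$,
\[
\sum_e h_e\ \le\ 4\sum_{e\ \rm mixed}h_e .
\]
\end{lemma}

\begin{proof}
Call $e=(b,x)$ \emph{simple} if it is not mixed and $h_e>0$. Then $Z_b=x$ is possible.
Hence every gap that $e$ touches holds an occurrence, and every pair of $e$ outside the
gaps is known to be an occurrence. At most $0.2\,\ell$ pairs of $e$ are outside the
gaps. Otherwise $Z_b$ would be known to share more than $0.2\,\ell$ letters with $x$.
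Lemma~\ref{lem:words}(iii) with $j=2$ would then force $Z_b=x$, and so $h_e=0$.

We first show that any set $\mathcal F$ of simple candidates touches at least
$\frac23\ell|\mathcal F|$ gaps. Candidates with different labels touch different gaps,
so we may assume that all the touched gaps have the same label. By
Lemma~\ref{lem:view}(ii), there are at most $s$ of these gaps and each holds at most
$s$ occurrences.

Cut the blocks into windows of $N$ consecutive blocks, at a uniformly random offset.
The candidates in one window use distinct words. Any $j\le s+1$ members of $\mathcal F$
in a window therefore touch gaps of at least $(0.9-0.2)\ell j$ different letters. For
$j=s+1$ this exceeds $s$, so no window has more than $s$ members. Adding over the
windows, we count at least $0.7\,\ell|\mathcal F|$ gaps, where a gap is counted at most
once for each window it meets.

Every letter occurs as some $v_b$ in any $q$ consecutive blocks. A gap of a letter with
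at most $s$ occurrences thus crosses at most $(s+1)q$ block boundaries. The expected
number of windows it meets is at most $1+(s+1)q/N=1.05$. So $\mathcal F$ touches at
least $0.7\,\ell|\mathcal F|/1.05=\frac23\ell|\mathcal F|$ gaps.

For each gap $J$ touched by some candidate, let $M_J$ be the largest $h_e$ among the
candidates touching $J$. Apply the bound just proved to the simple candidates with
$h_e>z$, and integrate over $z\ge0$. This gives
\[
\sum_J M_J\ \ge\ \frac23\,\ell\sum_{e\ \rm simple}h_e .
\]

On the other hand, $V$ determines the number of occurrences in $J$. This number is the
sum of the bits $Y_e$ of the candidates touching $J$, plus a known contribution from
the positions that are the same throughout $\Fam$. Each of those bits is thus a
function of the others, and its entropy is at most the sum of theirs. Hence
$2M_J\le\sum_{e\text{ touches }J}h_e$. A candidate touches at most $\ell$ gaps, so
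$2\sum_JM_J\le\ell\sum_eh_e$. The two bounds on $\sum_JM_J$ give
$\sum_{e\ \rm simple}h_e\le\frac34\sum_eh_e$, and the lemma follows.
\end{proof}

\subsection{Adding Up}

Each candidate $e$ defines a test of size $T=4\ell t$. Let $A$ be the set of cells
probed by the anchors of its pairs. For $c\in A$, let $A_c$ be the union of $A$ and the
sets $\partial_{a,i}(\{c\})$, over the pairs $(a,i)$ of $e$ that have an anchor probing
$c$. If $A\cap E=\emptyset$, then $e$ touches no gap. If $A\cap E=A_c\cap E=\{c\}$, then
all the gaps it touches are labeled $c$, by Lemma~\ref{lem:view}(iii). So the test fires
whenever $e$ is mixed.

We also need a fact about indicators. If a variable $Z$ takes its values $x$ with
probabilities $p_x$, then
\begin{equation}\label{eq:ind}
\Ent(Z)\ \le\ \sum_x\Ent(\one_{Z=x})\ \le\ 3\,\Ent(Z).
\end{equation}
The first inequality is subadditivity. For the second, a term with $p_x\le1/2$ is at
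most $2p_x\lg(1/p_x)$. There is at most one other term, and it is at most $\Ent(Z)$.

Set $\lambda=1/(4T)$, $\theta=1/96$ and $\varepsilon=\theta\lambda$. For a fixed set $R$
of blocks, let $Z_R$ be the tuple of their words. We apply (\ref{eq:ind}),
Lemma~\ref{lem:mixed}, Lemma~\ref{lem:two}, and again (\ref{eq:ind}):
\begin{align*}
\sum_b\Ent(Z_b\mid V,Z_R)
&\le\sum_e\Ent(Y_e\mid V,Z_R)
 \le4\sum_e\Ex\bigl[\one_{e\ \rm mixed}\cdot\Ent(Y_e\,\|\,V,Z_R)\bigr]\\
&\le16\theta^2\sum_e\Ent(Y_e\mid X_\lambda,Z_R)
 \le48\theta^2\sum_b\Ent(Z_b\mid X_\lambda,Z_R).
\end{align*}
Averaging the chain rule over all the orders of the blocks gives, for any variable $U$,
\[
\Ent(S\mid U)=\sum_{R:\,|R|<B}\frac{1}{(B-|R|)\binom{B}{|R|}}\sum_b\Ent(Z_b\mid U,Z_R).
\]
Using this for $U=V$ and for $U=X_\lambda$, and then (\ref{eq:loss}), we obtain
\[
\Ent(S\mid V)\ \le\ 48\theta^2\,\Ent(S\mid X_\lambda)\ \le\ 48\theta^2\lambda mw
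\ =\ \varepsilon mw/2 .
\]
By (\ref{eq:h2}), Lemma~\ref{lem:goal} applies to every $k\ge2$ with
$\Delta=\lg d\le n/t$. It yields
\[
\rho\ \ge\ \frac{B\lg d}{6144\,\ell\,t\,n}-\frac6t\ =\
\Omega\!\left(\frac{\lg\sigma}{t}\right).
\]

\begin{theorem}\label{thm:two}
Let $k\ge2$, and let $0<\delta<1$ be a constant. Suppose that a representation stores
every $S\in[1,\sigma]^n$ in $nH_k(S)+\rho n$ bits and answers $\rank$, or $\sel$, with
$t\le\sigma^{1-\delta}/w$ probes. Then $\rho=\Omega((\lg\sigma)/t)$.
\end{theorem}

For instance, let $w=\Theta(\lg n)$ and $\sigma=n^\alpha$, for constants
$0<\beta<\alpha<1/4$. A full table of second-order statistics takes only
$o(n^{1-\beta})$ bits. Yet, within $nH_2(S)+n^{1-\beta}$ bits, each of the two queries
needs time $\Omega(n^\beta\lg n)$.

\section{Lower Bound for First-Order Compression}\label{sec:one}

A single symbol cannot hold a counter with $N>\sigma$ values. We use paths in a sparse
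graph instead, and identify a missing piece of a path from the symbols at its two ends.
This loses $O(1)$ bits per symbol.

\subsection{The Hard Sequences}

In this section, let $d=\sigma^{\delta/8}$ and $\kappa=\lceil4/\delta\rceil+4$. Let
$P[1,\sigma]$ be a Hamiltonian path in a directed graph $G$ on $[1,\sigma]$. An interval
$[i,i']$ is \emph{short} if it is contained in $[2,\sigma-1]$ and its length is at most
$\lg\sigma$. A set $\Lambda$ of symbols \emph{bridges} such an interval if it contains an
out-neighbor of $P[i-1]$ and an in-neighbor of $P[i'+1]$. The following lemma is proved
in Appendix~\ref{app:graph}.

\begin{lemma}\label{lem:graph}
There are a graph $G$ and a set $\mathcal P$ of at least $(d/3)^\sigma$ Hamiltonian
paths in $G$ such that:
\begin{enumerate}
\item[(i)] all the out-degrees are at most $3d$;
\item[(ii)] any $j\le2s$ symbols span at most $\kappa j$ edges;
\item[(iii)] for each $P\in\mathcal P$, any set of $j\le s$ symbols bridges at most
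$\kappa j$ members of any family of disjoint short intervals.
\end{enumerate}
\end{lemma}

A sequence of $\Fam$ consists of $\lfloor n/\sigma\rfloor$ \emph{chunks}, each of them
any path of $\mathcal P$, followed by a prefix of a fixed path of $\mathcal P$. Then
$\lg|\Fam|\ge(n-\sigma)\lg(d/3)$. By (i), there is a first-order model that gives
probability at least $1/(6d)$ to each out-neighbor of the previous symbol, and at least
$1/(2\sigma)$ to every symbol. Hence
\begin{equation}\label{eq:h1}
nH_1(S)\ \le\ n\lg(6d)+(n/\sigma)\lg(2\sigma)\ \le\ \lg|\Fam|+O(n).
\end{equation}

\subsection{Recovering the Missing Symbols}

Call position $i$ \emph{dark} if $(S[i],i)$ lies in a gap, and give it the label of that
gap. The variable $V$ tells which positions are dark, and gives the symbols at all the
others. A \emph{stretch} is a maximal run of dark positions within a chunk. It is short
if it forms a short interval of that chunk.

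In each chunk, we group the symbols at dark positions into \emph{lists}, one per label.
The occurrence of $a$ in the $x$th chunk has rank $x$, so $V$ tells in which gap it lies,
if any. Thus $V$ determines the lists as sets of symbols. By Lemma~\ref{lem:view}(ii),
each has at most $s$ elements.

We classify each dark position $i$ of a chunk into one of four types:
\begin{enumerate}
\item $i$ starts a stretch that is not short;
\item $i$ does not start a stretch, and has the same label as $i-1$;
\item $i$ starts a short stretch, and has the same label as the end of that stretch;
\item none of the above.
\end{enumerate}
Let $V'$ be $V$ together with the types. By the chain rule,
\[
\Ent(S\mid V)\ \le\ 2n+\sum_i\Ex\bigl[\Ent(S[i]\,\|\,V',S[1,i-1])\bigr].
\]
Only the dark positions of the chunks contribute to the sum. We bound each type in turn.

\paragraph*{Type 1}
There are at most $n/\lg\sigma+2n/\sigma$ such positions, and each contributes at most
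$\lg\sigma$. The total is $O(n)$.

\paragraph*{Types 2 and 3}
We first specify the list of $S[i]$, and then $S[i]$ among the $\mu_i$ out-neighbors of
$S[i-1]$ in that list. For a list $\Lambda$, apply Lemma~\ref{lem:graph}(ii) to $\Lambda$
together with the symbols that precede its members in the chunk. This shows that the
$\mu_i$ of its positions add up to at most $2\kappa|\Lambda|$. Therefore
$\sum_i\lg\mu_i\le\sum_i\mu_i\le2\kappa n$.

For type 2, the list is that of $S[i-1]$, which is known. For type 3, the list contains
the first and last symbols of the stretch, so it bridges the stretch. The symbols on both
sides of the stretch are known, and hence so are the $\nu_i$ lists of the chunk that
bridge it. By Lemma~\ref{lem:graph}(iii), $\sum_i\lg\nu_i\le\sum_i\nu_i\le\kappa n$. The
two types contribute $O(n)$ in total.

\paragraph*{Type 4}
We define a test of size $T=14t$ for position $i$. By the anchors of a position $j$ we
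mean those of $(S[j],j)$, and we ignore positions outside $[1,n]$. Let $A$ be the set of
cells probed by the anchors of $i-1$ and $i$. If no anchor of $i$ probes $c\in A$, let
$A_c=A$. Otherwise, let $i'$ be the largest position such that each of $i,\ldots,i'$ has
an anchor probing $c$. Then $A_c$ consists of $A$, the cells probed by the anchors of
$i'$ and $i'+1$, and the sets $\partial_{S[j],j}(\{c\})$ for those $j\in\{i-1,i,i'\}$
that have an anchor probing $c$.

Suppose that $i$ is dark and the test does not fire. Then $A\cap E=A_c\cap E=\{c\}$, where
$c$ is hidden and is probed by an anchor of $i$. Positions $i,\ldots,i'$ are dark.
Position $i'+1$, if it exists, is not dark, as its anchors probe no erased cell. By
Lemma~\ref{lem:view}(iii), both $i$ and $i'$ are labeled $c$, and so is $i-1$ if it is
dark. If $i$ does not start a stretch, it has type 2. If it starts a short stretch, this
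ends at $i'$, and $i$ has type 3. Otherwise it has type 1.

Thus the test fires whenever $i$ has type 4. Set $\lambda=1/(4T)$, $\theta=1/8$ and
$\varepsilon=\theta\lambda$. We apply Lemma~\ref{lem:two} with $V'$, $Y=S[i]$ and
$W=S[1,i-1]$, and then (\ref{eq:loss}). The positions of type 4 contribute at most
\[
4\theta^2\sum_i\Ent(S[i]\mid X_\lambda,S[1,i-1])\ =\ 4\theta^2\,\Ent(S\mid X_\lambda)
\ \le\ \varepsilon mw/2 .
\]

Altogether, $\Ent(S\mid V)\le\varepsilon mw/2+O(n)$. By (\ref{eq:h1}),
Lemma~\ref{lem:goal} applies to every $k\ge1$ with $\Delta=O(n)$, and gives
$\rho+1=\Omega((\lg\sigma)/t)$.

We can now drop the condition on $t$. Let $\sigma\ge w^{1+\gamma}$ for a constant
$\gamma>0$. If $t>\lg\sigma$, the bound is trivial. Otherwise $wt\le\sigma^{1-\delta}$
holds with $\delta=\gamma/(2+2\gamma)$ once $\sigma$ is large.

\begin{theorem}\label{thm:one}
Let $k\ge1$ and $\sigma\ge w^{1+\gamma}$, for a constant $\gamma>0$. Any representation
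that stores every $S\in[1,\sigma]^n$ in $nH_k(S)+\rho n$ bits and supports $\rank$, or
$\sel$, needs $\Omega(\lg\sigma/(\rho+1))$ probes for that query.
\end{theorem}

\section{Matching Upper Bounds}\label{sec:upper}

The upper bounds follow from existing techniques. Grossi et al.\ \cite{GOR10} gave the
trade-off below with an additive $O(\lg\lg\sigma)$ in the time. We indicate how the
components of \cite{BN15} give the optimal additive term.

Let $\sigma\ge w^{1+\gamma}$, $1\le k=o(\lg_\sigma n)$ and
$1\le\tau\le\lg\sigma/\lg\lg\sigma$. The store of Ferragina and Venturini \cite{FV07}
gives constant-time $\acc$ in $nH_k(S)+O(n(k\lg\sigma+\lg\lg n)/\lg_\sigma n)$ bits.
Since $\sigma\ge\lg n$, its redundancy per symbol is $O(k\lg^2\sigma/\lg n)$.

On top of it, Belazzougui and Navarro \cite[Sec.~5.3]{BN15} cut $S$ into chunks of length
$\sigma$ and support $\sel$ in time $O(\tau)$. They use $O(n)$ bits of bitmaps,
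$O(n\lg\lg\sigma)$ bits of monotone hash functions, and $O(n\lg\sigma/\tau)$ bits of
permutation shortcuts \cite{MRRR12}. The bitmaps also reduce $\rank_a$, in constant time,
to a predecessor search in the sorted list of the positions of $a$ in one chunk.

For this search, let $y=\lceil\sqrt{\lg\sigma}\,\rceil$. We sample every $y^2$th element
of each list and store the samples in the predecessor structure of \cite[App.~A]{BN15}.
It uses $O(\lg\sigma)$ bits per sample, hence $O(n)$ in total, and returns the rank of the
predecessor in time $O(1+\lg\frac{\lg\sigma}{\lg w})$.

This leaves a bucket of at most $y^2$ positions, which we organize as a $y$-ary tree of
two levels. Each node stores only the shape and the branching depths of the Patricia trie
of its keys. This is $O(\lg\lg\sigma)$ bits per key, so a node fits in $O(1)$ cells. A
blind search \cite{FG99} finds the rank of a value in a node after retrieving one key,
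which costs one $\sel$. We give each list an area of $\Theta(\lg\lg\sigma)$ bits per
element, so that its address follows from the bitmaps.

\begin{theorem}\label{thm:upper}
Let $\sigma\ge w^{1+\gamma}$, $1\le k=o(\lg_\sigma n)$ and
$1\le\tau\le\lg\sigma/\lg\lg\sigma$. Any $S\in[1,\sigma]^n$ can be stored in
$nH_k(S)+O(n\lg\sigma/\tau+nk\lg^2\sigma/\lg n)$ bits so that $\acc$ takes $O(1)$ probes,
$\sel$ takes $O(\tau)$ probes, and $\rank$ takes $O(\tau+\lg\frac{\lg\sigma}{\lg w})$
probes.
\end{theorem}

We choose $\tau=\Theta(\lg\sigma/\rho)$ and compare with Theorem~\ref{thm:one}. For
$\rank$ we also use the bound $\Omega(\lg\frac{\lg\sigma}{\lg w})$ of \cite{BN15}, which
holds for every representation of $n\cdot w^{O(1)}$ bits.

\begin{theorem}\label{thm:tight}
Let $\sigma\ge w^{1+\gamma}$ for a constant $\gamma>0$, let $1\le k=o(\lg_\sigma n)$, and
let
\[
c_0\left(\lg\lg\sigma+\frac{k\lg^2\sigma}{\lg n}\right)\ \le\ \rho\ \le\ \lg\sigma,
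\]
where $c_0$ is a large enough constant. Within $nH_k(S)+\rho n$ bits, the cell-probe
complexity of $\sel$ is $\Theta(\frac{\lg\sigma}{\rho})$ and that of $\rank$ is
$\Theta(\frac{\lg\sigma}{\rho}+\lg\frac{\lg\sigma}{\lg w})$. Each lower bound holds for
that query alone. One representation attains both bounds together with constant-time
$\acc$.
\end{theorem}

Belazzougui and Navarro \cite{BN15} support the three queries in constant time within
$nH_k(S)+o(n\lg\sigma)$ bits when $\sigma\le\lg^{1+o(1)}n$. If this condition fails and
$w=\Theta(\lg n)$, then $\sigma\ge w^{1+\gamma}$ for some $\gamma>0$ and infinitely many
$n$, and Theorem~\ref{thm:one} applies.

\begin{corollary}
Let $w=\Theta(\lg n)$ and $1\le k=o(\lg_\sigma n)$. Operation $\sel$ can be supported in
constant time within $nH_k(S)+o(n\lg\sigma)$ bits if and only if
$\sigma\le\lg^{1+o(1)}n$. The same holds for $\rank$.
\end{corollary}

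In particular, the arbitrarily slowly growing times that they obtain for $\sel$, and for
$\rank$ when $\sigma=w^{O(1)}$, cannot be made constant for
$\sigma\ge w^{1+\Omega(1)}$. On those alphabets, $o(n)$ redundant bits require time
$\Omega(\lg\sigma)$ for $k=1$ and $\omega(\lg\sigma)$ for $k\ge2$.

\section{Conclusions}\label{sec:concl}

We have shown that one symbol of context already changes the complexity of $\rank$ and
$\sel$. At order zero, encoding the sequence together with its index saves much time or
space. At higher orders, in the range of Theorem~\ref{thm:tight}, it gains at most a
constant factor in time over a compressed store with a separate index. Some cases remain
open.

\begin{enumerate}
\item We do not match the lower bounds when $\rho$ is below the range of
Theorem~\ref{thm:tight}. An index for $\sel$ inverts an arbitrary function, and the
optimal structures known for that problem also stop at about $\lg\lg\sigma$ bits per
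element \cite{KK26}.
\item For $k=1$ our bound stops growing at $t=\Theta(\lg\sigma)$. We do not know whether
Theorem~\ref{thm:two} extends to $k=1$ when $\rho=o(1)$.
\item Our bounds do not determine the redundancy for $\sigma=w^{1+o(1)}$, and they concern
worst-case time. It would be interesting to extend them to expected time.
\end{enumerate}

\appendix

\section{Constructing the Hard Sources}

Recall that $s\le4\sigma^{1-\delta}$ and that $\sigma$ is large in terms of $\delta$.

\subsection{Words with Few Common Letters}\label{app:words}

We prove Lemma~\ref{lem:words}. We generate the words one after another, letter by letter.
Suppose that we are choosing a letter of a word of counter $b$. Let $z$ be the previous
letter, or $v_b$ at the start of the word. We forbid the letter $y$ in any of these cases:
\begin{enumerate}
\item $y$ already appears in the current word;
\item $y$ has already been chosen $D=8\ell gd$ times;
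\item the pair $zy$ has already been used;
\item we are choosing the last letter of the word, and the pair $yv_b$ has already been
used.
\end{enumerate}
We choose uniformly among the other letters. This guarantees (i) and (ii). The two pairs
$zy$ and $yv_b$ created by a last letter differ from each other because $y\ne z$.

There are $\ell gdq$ choices overall, so the second rule forbids at most $q/8$ letters. A
letter equals $v_b$ for $g$ counters, so it starts at most $D+gd$ used pairs and ends at
most $D+gd$. Since $gd=O(\sigma^{1-3\delta/4})$ and $q=(1-o(1))\sigma$, at most
$\ell+q/8+2(D+gd)\le q/2$ letters are forbidden. Whatever the earlier choices were, any
given letter is thus chosen with probability at most $2/q$.

For (iii), fix the indices of $j\le s+1$ words and consider their $\ell j$ letters in order
of generation. Each repeats an earlier one among them with conditional probability at most
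$2\ell j/q$. The probability of more than $\ell j/10$ repetitions is therefore at most
\[
2^{\ell j}\left(\frac{2\ell j}{q}\right)^{\ell j/10}
=\left(\frac{2^{11}\ell j}{q}\right)^{\ell j/10}
\le\sigma^{-\delta\ell j/20}\le\sigma^{-3j}.
\]
There are at most $(Nd)^j\le\sigma^{2j}$ choices of the indices. So (iii) fails with
probability at most $\sum_{j\ge1}\sigma^{-j}<1$. \hfill$\Box$

\subsection{Paths in a Sparse Graph}\label{app:graph}

We prove Lemma~\ref{lem:graph}. Let $G$ contain each directed edge between distinct symbols
independently with probability $p=d/\sigma$. Fix a permutation $P$ and condition on its
being a path of $G$; the other edges remain independent. We show that (i), (ii), and (iii)
for this $P$, all hold with probability $1-o(1)$. We use $\binom xf\le(3x/f)^f$.

Property (i) follows from the Chernoff bound, as each out-degree exceeds $3d$ with
probability $2^{-\Omega(d)}$.

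For (ii), fix $j\le2s$ symbols. They span fewer than $j$ edges of $P$. The probability that
they span at least $f=(\kappa-1)j$ other edges is at most
\[
\binom{j^2}{f}p^f\ \le\ (jp)^f\ \le\ \sigma^{-\delta f/2}\ \le\ \sigma^{-2j}.
\]

For (iii), fix a set $\Lambda$ of $j\le s$ symbols, and suppose that it bridges more than
$\kappa j$ disjoint short intervals. Discard each interval $[i,i']$ for which one of
$P[i-1]$, $P[i]$, $P[i']$, $P[i'+1]$ is in $\Lambda$. At most $4j$ are discarded, so at least
$f=(\kappa-4)j$ remain. Each remaining interval requires an edge in
$\{P[i-1]\}\times\Lambda$ and an edge in $\Lambda\times\{P[i'+1]\}$. All these sets are
disjoint and contain no edge of $P$. As there are at most $\sigma\lfloor\lg\sigma\rfloor$
short intervals, the probability that $f$ such intervals exist is at most
\[
\binom{\sigma\lfloor\lg\sigma\rfloor}{f}(jp)^{2f}\ \le\
\left(\frac{j\,d^2\lg\sigma}{\sigma}\right)^{f}\ \le\ \sigma^{-\delta f/2}\ \le\ \sigma^{-2j}.
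\]

There are at most $\sigma^j$ sets of $j$ symbols, so (ii) and (iii) fail with probability
$O(1/\sigma)$. The expected number of permutations $P$ that are paths of $G$, and for which
the three properties hold, is thus at least
$\frac12\,\sigma!\,p^{\sigma-1}\ge(d/3)^\sigma$. Some graph $G$ has at least this many, and we
let $\mathcal P$ be the set of those paths. \hfill$\Box$

\end{document}
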